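\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\ZZ{\mathbb{Z}}
\def\de{\delta}
\def\ep{\varepsilon}

\begin{document}

\title[A short proof of the cluster multiplication theorem in type $A_2^{(2)}$]
{A short proof of the cluster multiplication theorem in the quantum cluster algebra of type $A_{2}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the cluster multiplication theorem of Bai, Chen, Ding and Xu for the quantum cluster algebra of type $A_2^{(2)}$. Starting from the exchange relations, we derive all the structure constants from the solution formula for the inhomogeneous Chebyshev recurrence and one telescoping sum.
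\end{abstract}

\maketitle

\section{Introduction}

Cluster algebras originate in the work of Fomin and Zelevinsky \cite{FZ}, and their quantization is due to Berenstein and Zelevinsky \cite{BZ}. A basic problem in both theories is to expand products of cluster variables in a good basis. Sherman and Zelevinsky \cite{SZ} solved it for classical cluster algebras of rank $2$ of finite and affine types, and Caldero and Keller \cite{CK} found multiplication formulas for cluster characters. General formulas for quantum cluster characters are now available as well, see for example \cite{CDZ}\cite{SXX}.

Explicit quantum structure constants were computed by Ding and Xu \cite{DX} for the Kronecker quiver, by Bai, Chen, Ding and Xu \cite{BCDX} for type $A_2^{(2)}$, and by Yang, Chen, Ding and Xu \cite{YCDX} for type $A_2^{(1)}$. The formulas of type $A_2^{(2)}$ form \cite[Theorem 3.3]{BCDX}, and they imply the positivity of the bases constructed in \cite{CDS}. The only proof of them known to us is the original one, in which each closed formula is substituted into an induction. For a product of an odd and an even cluster variable, the induction step is carried out three times, according to a residue modulo $3$. For two odd variables, it depends on a parity, and the even case ends with a comparison of coefficients in ten ranges of exponents. The same scheme was used later for a generalized quantum cluster algebra of Kronecker type \cite{BCDX2}.

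In this paper, we prove the whole theorem by computing the coefficients directly. We subtract from a product its leading terms and apply the Chebyshev difference operator to the remainder. The result has at most four terms, and variation of constants (Lemma \ref{lem-solve}) recovers the remainder from it. This gives the first three parts of the theorem. For the fourth part we apply the same lemma to a quantum $2\times2$ determinant (Proposition \ref{prop-det}). A product of two odd variables is then a telescoping sum of these determinants. No closed formula has to be carried through an induction, and no result of \cite{BCDX} or \cite{CDS} is assumed.

Several ingredients have appeared before. The linear recurrences in Lemma \ref{lem-linear} are those of \cite{SZ} and \cite[Proposition 4.2]{CDS}. We reprove them with a conserved quantity, in the manner of Di Francesco and Kedem \cite{DK}. Lemma \ref{lem-solve} is classical, and recurrences for the difference between a product and its leading terms are also used in skein algebras, see \cite{WW}. Up to the bar-involution, the case $a=0$ of Proposition \ref{prop-det} is an identity in \cite[Section 4]{BCDX}, where it is proved by induction after the multiplication theorem and applied to the triangular basis. Our observation is that it has a short proof which covers odd $a$ too, and that the two parities together yield the hardest part of the multiplication theorem.

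\section{Preliminaries}

We follow the conventions of \cite{BCDX}. Let $v=q^{\frac12}$ be an indeterminate and put $h=v+v^{-1}$. Denote by $\mathcal F$ the skew field of fractions of the quantum torus $\ZZ[v^{\pm1}]\langle X_1^{\pm1},X_2^{\pm1}\mid X_1X_2=qX_2X_1\rangle$. The \emph{cluster variables} $X_k\in\mathcal F\setminus\{0\}$, $k\in\ZZ$, are determined by the exchange relations $X_{k-1}X_{k+1}=vX_k+1$ for odd $k$ and $X_{k-1}X_{k+1}=q^2X_k^4+1$ for even $k$. They generate the \emph{quantum cluster algebra} $\A_q(1,4)$ over $\ZZ[v^{\pm1}]$.

Since $X_k$ commutes with $X_{k-1}X_{k+1}$, the relations $X_{k-1}X_k=qX_kX_{k-1}$ and $X_kX_{k+1}=qX_{k+1}X_k$ are equivalent. Hence they hold for all $k$. Conjugating an exchange relation by $X_{k-1}$ then gives $X_{k+1}X_{k-1}$. Thus, for both signs $e=\pm1$,
\begin{equation}\label{rel}
X_kX_{k+e}=q^eX_{k+e}X_k,\qquad
X_{k-e}X_{k+e}=\begin{cases}v^eX_k+1,&k\text{ odd},\\ q^{2e}X_k^4+1,&k\text{ even}.\end{cases}
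\end{equation}

Let $\ep_k=1$ for even $k$ and $\ep_k=0$ for odd $k$, and set
$$
\langle k\rangle=1+\ep_k,\qquad Y_k=X_k^{\langle k\rangle}.
$$
For every $a\in\ZZ$, \eqref{rel} gives
\begin{equation}\label{relY}
Y_aY_{a+1}=q^2Y_{a+1}Y_a,\qquad Y_aY_{a+2}=q^2Y_{a+1}^2+qh\,\ep_aY_{a+1}+1.
\end{equation}
Indeed, the second identity is an exchange relation if $a$ is odd. If $a$ is even, its left side is $X_a(vX_{a+1}+1)X_{a+2}=(v^3X_{a+1}+1)(vX_{a+1}+1)$.

With $X^{(a,b)}=v^{-ab}X_1^aX_2^b$, define
$$
X_\de=X^{(-1,-2)}+X^{(-1,2)}+X^{(1,-2)}+hX^{(0,-2)}.
$$
The Chebyshev polynomials $F_n(x)$ and $S_n(x)$ are zero for $n<0$, and otherwise are given by
$$
F_0(x)=1,\qquad F_n(t+t^{-1})=t^n+t^{-n}\ \ (n\geq1),\qquad \sum_{n\geq0}S_n(x)t^n=\frac{1}{1-xt+t^2}.
$$
We abbreviate $F_n=F_n(X_\de)$ and $S_n=S_n(X_\de)$. Since $S_n(t+t^{-1})=t^n+t^{n-2}+\dots+t^{-n}$ for $n\geq0$, we have
\begin{equation}\label{SF}
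S_n=F_n+F_{n-2}+F_{n-4}+\cdots\qquad(n\in\ZZ).
\end{equation}

\section{Cluster multiplication theorem}

We begin with the effect of right multiplication by $X_\de$.

\begin{lemma}\label{lem-linear}
We have
\begin{align}
X_mX_\de&=v^{-1}X_{m-2}+vX_{m+2}&&\text{for even }m,\label{linX}\\
Y_mX_\de&=q^{-1}Y_{m-1}+qY_{m+1}+h\ep_m&&\text{for all }m.\label{linY}
\end{align}
\end{lemma}

\begin{proof}
Define $z_m\in\mathcal F$ by $X_mz_m=v^{-1}X_{m-2}+vX_{m+2}$ for even $m$, and by $X_mz_m=q^{-1}X_{m-1}^2+qX_{m+1}^2$ for odd $m$. By \eqref{relY} with $a=0$,
$$
X_1X_\de=q^{-1}(q^2X_1^2+qhX_1+1)X_2^{-2}+qX_2^2=q^{-1}X_0^2+qX_2^2,
$$
so $z_1=X_\de$. For $e=\pm1$, \eqref{rel} gives
$$
X_eX_{-2e}X_0=v^e(q^{-2e}X_0^4+1)+X_e=v^e(q^{-2e}X_0^3+X_{2e})X_0.
$$
Cancelling $X_0$ and substituting, we get
\begin{align*}
X_eX_0z_0&=v^{-e}X_eX_{-2e}+v^eX_eX_{2e}=q^{-2e}X_0^3+(1+v^eX_e)X_{2e}\\
&=q^{-e}X_0(q^{-e}X_0^2+q^eX_{2e}^2)=X_eX_0z_e.
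\end{align*}
Thus $z_{-1}=z_0=z_1$. This computation remains valid when all indices are shifted by an even integer, so $z_m=X_\de$ for all $m$. This proves \eqref{linX}, and \eqref{linY} for odd $m$. For even $m$, multiplying \eqref{linX} on the left by $X_m$ gives $Y_mX_\de=v^{-1}(v^{-1}X_{m-1}+1)+v(vX_{m+1}+1)$, as required.
\end{proof}

For a sequence $(u_n)_{n\geq0}$ in $\mathcal F$, write
$$
L(u_n)=u_{n+1}-u_nX_\de+u_{n-1}\qquad(n\geq1).
$$
The operator $L$ commutes with left multiplication by a fixed element of $\mathcal F$. For fixed $m$ and $e=\pm1$, Lemma \ref{lem-linear} says that
\begin{equation}\label{L}
L(v^nX_{m+2n})=0\quad(m\text{ even}),\qquad L(q^{en}Y_{m+en})=-hq^{en}\ep_{m+n}\quad(m\in\ZZ).
\end{equation}

\begin{lemma}\label{lem-solve}
If $u_0=0$, then $u_n=u_1S_{n-1}+\sum_{j\geq1}L(u_j)S_{n-1-j}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
For a central variable $t$, we have
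$$
\Big(\sum_{n\geq0}u_nt^n\Big)(1-X_\de t+t^2)=u_1t+\sum_{j\geq1}L(u_j)t^{j+1}.
$$
Multiply on the right by $\sum_{n\geq0}S_nt^n$ and compare coefficients.
\end{proof}

The next proposition extends the two relations \eqref{relY}. Put $d_0=1$ and $d_i=ih^2$ for $i\geq1$.

\begin{proposition}\label{prop-det}
For all $a\in\ZZ$ and $n\geq0$,
$$
Y_aY_{a+n+1}-q^2Y_{a+1}Y_{a+n}=qh\sum_{j=1}^{n}\ep_{a+n-j}Y_{a+j}+\sum_{i\geq0}d_i\,q^{2i+1-n}S_{n-1-2i}.
$$
\end{proposition}

\begin{proof}
Let $D_n$ be the left side and let $E_n=\sum_{j=1}^n\ep_{a+n-j}Y_{a+j}$. By \eqref{L},
$$
L(q^nD_n)=-hq^n\big(\ep_{a+n+1}Y_a-q^2\ep_{a+n}Y_{a+1}\big).
$$
Apply \eqref{linY} to each term of $E_n$. Since $\sum_{j=1}^n\ep_{a+n-j}\ep_{a+j}=\frac n2\ep_n$, we obtain
$$
E_nX_\de=q^{-1}(E_{n-1}+\ep_{a+n+1}Y_a)+q(E_{n+1}-\ep_{a+n}Y_{a+1})+\tfrac n2h\ep_n,
$$
that is,
$$
L(q^{n+1}E_n)=-q^n\big(\ep_{a+n+1}Y_a-q^2\ep_{a+n}Y_{a+1}\big)-\tfrac n2hq^{n+1}\ep_n.
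$$
Therefore $u_n=q^n(D_n-qhE_n)$ satisfies $L(u_n)=\frac n2h^2q^{n+1}\ep_n$. By \eqref{relY}, $u_0=0$ and $u_1=q$. Now Lemma \ref{lem-solve} gives $u_n=\sum_{i\geq0}d_iq^{2i+1}S_{n-1-2i}$.
\end{proof}

We can now prove \cite[Theorem 3.3]{BCDX}.

\begin{theorem}\label{main}
Let $m\in\ZZ$ and $n\geq1$. The following identities hold in $\A_q(1,4)$.
\begin{enumerate}
\item For even $m$,
\begin{equation}\label{eq1}
X_mF_n=q^{-\frac n2}X_{m-2n}+q^{\frac n2}X_{m+2n},
\end{equation}
and for odd $m$,
\begin{equation}\label{eq2}
\begin{split}
X_mF_n={}&q^{-n}X_{m-n}^{\langle m-n\rangle}+q^nX_{m+n}^{\langle m+n\rangle}\\
&+\sum_{k\geq1}\sum_{l=1}^k\big(q^{-\frac{4l-1}2}+q^{-\frac{4l-3}2}+q^{\frac{4l-3}2}+q^{\frac{4l-1}2}\big)F_{n-2k}.
\end{split}
\end{equation}
\item For even $m$,
\begin{equation}\label{eq3}
X_mX_{m+2n}=q^{\frac n2}X_{m+n}^{\langle m+n\rangle}+\sum_{k\geq1}\Big(\sum_{l=1}^{2k-1}q^{-\frac{n+1}2+l}\Big)F_{n-2k+1}.
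\end{equation}
\item For even $m$ and odd $n$,
\begin{equation}\label{eq4}
\begin{split}
X_{m-n}X_m={}&\sum_{1<2k<n}\Big(\sum_{l=1}^{\min(4k,n-2k)}q^{-\frac12-k+l}\Big)X_{m-4k}\\
&+\begin{cases}q^{\frac n2}X^3_{m-\frac23n},&3\mid n,\\
q^{\frac{n-1}2}X_{\lfloor m-\frac23n\rfloor}X_{\lceil m-\frac23n\rceil},&3\nmid n,\end{cases}
\end{split}
\end{equation}
and
\begin{equation}\label{eq5}
\begin{split}
X_{m+n}X_m={}&\sum_{1<2k<n}\Big(\sum_{l=1}^{\min(4k,n-2k)}q^{\frac12+k-l}\Big)X_{m+4k}\\
&+\begin{cases}q^{-\frac n2}X^3_{m+\frac23n},&3\mid n,\\
q^{-\frac{n+1}2}X_{\lfloor m+\frac23n\rfloor}X_{\lceil m+\frac23n\rceil},&3\nmid n.\end{cases}
\end{split}
\end{equation}
\item For odd $m$,
\begin{equation}\label{eq6}
\begin{split}
X_mX_{m+2n}={}&q^{2n}X_{m+n}^{2\langle m+n\rangle}+\sum_{k=1}^{n-1}\Big(\sum_{l=1}^{4\min(k,n-k)}q^{-\frac12+l}\Big)X_{m+2n-2k}\\
&+\sum_{k\geq1}c_{n,k}F_{2n-2k},
\end{split}
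\end{equation}
where, with $a_j=\frac{j(j-1)}2$ and $b_j=a_j+\lceil\frac j2\rceil$,
\begin{align*}
c_{n,k}={}&\sum_{j=1}^ka_j\big(q^{-2(n-j)-1}+q^{4k-2(n+j)+1}\big)\\
&+\sum_{j=1}^{k-1}b_j\big(q^{-2(n-j)}+q^{4k-2(n+j)}\big)+b_kq^{-2(n-k)}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
We compute in $\mathcal F$. The case $n=2$ of \eqref{eq3} will show that $X_\de\in\A_q(1,4)$, so all terms lie in this algebra.

\smallskip
(1) Put $\xi_p=v^pX_{2p}$. Then \eqref{linX} reads $\xi_pX_\de=\xi_{p-1}+\xi_{p+1}$, so $X_\de$ acts on the $\xi_p$ as $t+t^{-1}$ acts on the powers $t^p$. Hence
\begin{equation}\label{xi}
\xi_pF_n=\xi_{p-n}+\xi_{p+n}\quad(n\geq1),\qquad
\xi_pS_n=\xi_{p-n}+\xi_{p-n+2}+\dots+\xi_{p+n},
\end{equation}
where the last sum is empty for $n<0$. The first identity is \eqref{eq1}.

For odd $m$, let $u_n=X_mF_n-q^{-n}Y_{m-n}-q^nY_{m+n}$. In this definition only, we replace $F_0$ by $2$, so that $L$ annihilates the first term. Then $u_0=0$, and $u_1=0$ by \eqref{linY}. By \eqref{L}, $L(u_j)=h(q^{-j}+q^j)\ep_{j+1}$. Lemma \ref{lem-solve} gives
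$$
u_n=\sum_{l\geq1}h(q^{1-2l}+q^{2l-1})S_{n-2l}.
$$
This is \eqref{eq2}, because $S_{n-2l}=\sum_{k\geq l}F_{n-2k}$.

\smallskip
(2) Let $u_n=v^nX_mX_{m+2n}-q^nY_{m+n}$. Then $u_0=0$, $u_1=v$, and $L(u_j)=hq^j\ep_j$ by \eqref{L}. By Lemma \ref{lem-solve} and \eqref{SF},
$$
u_n=vS_{n-1}+\sum_{i\geq1}hq^{2i}S_{n-1-2i}=\sum_{k\geq1}(v+v^3+\dots+v^{4k-3})F_{n-2k+1}.
$$
Dividing by $v^n$ gives \eqref{eq3}.

\smallskip
(3) The relations \eqref{rel}, \eqref{linX} and \eqref{linY} are preserved by the substitutions $X_k\mapsto X_{k\pm2}$, and by the substitution $X_k\mapsto X_{-k}$, $v\mapsto v^{-1}$, with $X_\de$ fixed in each case. We will derive \eqref{eq4} from these relations alone. The last substitution turns \eqref{eq4} for $-m$ into \eqref{eq5} for $m$, once we reorder the final product by $X_{k+1}X_k=q^{-1}X_kX_{k+1}$. So it suffices to prove \eqref{eq4}, and after a shift we may take $m=2N$ and $n=2N-1$.

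For $i\in\ZZ$ and $e=\pm1$, put $M_{3i}=X_{2i}^3$ and $M_{3i+e}=v^{-e}X_{2i}X_{2i+e}$. Then $M_r=v^{-1}X_{\lfloor 2r/3\rfloor}X_{\lceil 2r/3\rceil}$ for $3\nmid r$, so the last term of \eqref{eq4} is $v^nM_{N+1}$ in both cases. Multiply \eqref{linY} for $Y_{2i}$ and $Y_{2i+e}$ on the left by $X_{2i}$ and $v^{-e}X_{2i}$, respectively. Since
$$
X_{2i}X_{2i+2e}^2=(v^eX_{2i+e}+1)X_{2i+2e}=q^eM_{3i+2e}+X_{2i+2e},
$$
we obtain
\begin{align*}
M_{3i}X_\de&=v^{-3}M_{3i-1}+v^3M_{3i+1}+hX_{2i},\\
M_{3i+e}X_\de&=v^{-3e}M_{3i}+v^{3e}M_{3i+2e}+v^eX_{2i+2e}.
\end{align*}
Let $u_j=X_1\xi_j-v^{3j-1}M_{j+1}$. Then $u_0=u_1=0$, and
$$
L(u_j)=v^{3j-1}\big(M_{j+1}X_\de-v^{-3}M_j-v^3M_{j+2}\big)
$$
is given by the two identities above. Grouping the terms $j=3i-2,\,3i-1,\,3i$ in Lemma \ref{lem-solve}, we find
$$
u_N=\sum_{i\geq1}\Big(v^{8i-7}\xi_{i-1}S_{N+1-3i}+(v^{8i-5}+v^{8i-3})\xi_iS_{N-3i}+v^{8i-1}\xi_{i+1}S_{N-1-3i}\Big).
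$$
Each power $v^{2l-1}$, $l\geq1$, appears here exactly once, for $i=\lceil l/4\rceil$. By \eqref{xi}, it multiplies the sum of those $\xi_{N-2k}$ with
$$
2\lfloor l/2\rfloor+2-N\ \leq\ N-2k\ \leq\ N-2\lceil l/4\rceil.
$$
The first inequality says that $l\leq n-2k$, and the second that $l\leq4k$. Hence
$$
u_N=\sum_{1<2k<n}\ \sum_{l=1}^{\min(4k,n-2k)}v^{2l-1}\xi_{N-2k},
$$
and dividing by $v^N$ gives \eqref{eq4}.

\smallskip
(4) For $0\leq r<n$, Proposition \ref{prop-det} with $(m+r,\,2n-2r-1)$ in place of $(a,n)$ reads
\begin{multline*}
Y_{m+r}Y_{m+2n-r}-q^2Y_{m+r+1}Y_{m+2n-r-1}\\
=qh\sum_{\substack{r<j<2n-r\\ m+j\text{ odd}}}X_{m+j}+\sum_{i\geq0}d_i\,q^{2(i+r+1-n)}S_{2(n-r-i-1)}.
\end{multline*}
Multiply by $q^{2r}$ and sum over $r$. The left side telescopes to $X_mX_{m+2n}-q^{2n}Y_{m+n}^2$. On the right side, $X_{m+2n-2k}$ occurs exactly when $r<2\min(k,n-k)$, so its coefficient is
$$
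(v+v^3)\sum_{r=0}^{2\min(k,n-k)-1}v^{4r}=\sum_{l=1}^{4\min(k,n-k)}q^{-\frac12+l}.
$$
By \eqref{SF}, the term $F_{2n-2k}$ with $1\leq k\leq n$ occurs exactly when $s=k-1-r-i$ is nonnegative. Its coefficient is therefore $q^{-2(n-k)}\gamma_k$, where
\begin{equation}\label{gamma}
\gamma_k=\sum_{\substack{r,s,i\geq0\\ r+s+i=k-1}}d_i\,q^{2(r-s)}.
\end{equation}

It remains to write $\gamma_k$ in powers of $q$. Let $g_j=(j-1)+(j-3)+\cdots$, summed over the positive terms. When $r-s=p$ is fixed, $i$ takes each nonnegative value among $k-|p|-1,\ k-|p|-3,\dots$ once. As $h^2=q+2+q^{-1}$, it follows that
$$
\gamma_k=\sum_{|p|<k}\big((q+2+q^{-1})g_{k-|p|}+\ep_{k-|p|-1}\big)q^{2p}.
$$
Note that $g_j+g_{j-1}=a_j$ and $g_j-g_{j-1}=\lfloor j/2\rfloor$. So, for $1\leq j\leq k$, the coefficient of $q^{\pm(2(k-j)+1)}$ in $\gamma_k$ is $g_j+g_{j-1}=a_j$, and that of $q^{\pm2(k-j)}$ is $2g_j+\ep_{j-1}=b_j$. Thus $q^{-2(n-k)}\gamma_k=c_{n,k}$, which proves \eqref{eq6}.
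\end{proof}

\begin{remark}
The telescoping sum in (4) also applies to even $m$. It expands $X_m^2X_{m+2n}^2$, with the same coefficients $c_{n,k}$ in front of $F_{2n-2k}$. Moreover, since $\sum_{i\geq0}d_it^i=1+h^2t/(1-t)^2$, formula \eqref{gamma} gives a product formula for these coefficients:
$$
\sum_{k\geq1}q^{2(n-k)}c_{n,k}\,t^{k-1}=\frac{(1+qt)(1+q^{-1}t)}{(1-t)^2(1-q^2t)(1-q^{-2}t)}.
$$
\end{remark}

\end{document}
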